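# Ballisticity of excited random walks on $\mathbb Z^d$ and strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zerner proved that an excited random walk on $\mathbb Z^d$, $d\ge2$, in an i.i.d. uniformly elliptic environment with nonnegative, nontrivial drift in a direction $\ell$ is transient in that direction. Under the same hypotheses we prove that it has positive speed and satisfies a quenched invariance principle. On a strip of width $L$ with mean total drift $\delta$ per site, the threshold for transience is $L\delta=1$. We prove that the speed is positive exactly when $L\delta>2$, and that the transient walk satisfies an annealed invariance principle exactly when $L\delta>4$.

## 1. Introduction

### The model

The state space is either $\mathbb Z^d$ with $d\ge2$, or the strip $\mathbb Z\times(\mathbb Z/L\mathbb Z)$, which means $\mathbb Z$ when $L=1$. Fix a direction $\ell\neq0$, with $\ell=e_1$ on strips, and call $h(x)=x\cdot\ell$ the *height* of $x$. After rescaling $\ell$ and applying a lattice symmetry, we assume $h(e_1)=1$ and $|h(e)|\le1$ for all unit steps $e$.

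The excited random walk (ERW) starts at $0$. On its $i$-th visit to $x$ it steps to $x+e$ with probability $\omega(x,e,i)$. The vector $\omega(x,\cdot,i)$ is called a *cookie*. We make exactly the assumptions of Zerner [Z]:

- the stacks $\omega(x,\cdot,\cdot)$ are i.i.d. under a law $\mathbb P$;
- $\omega(x,e,i)\ge\kappa>0$;
- $a(x,i):=\sum_e\omega(x,e,i)h(e)\ge0$.

Put $\delta=\mathbb E\sum_i a(0,i)\in[0,\infty]$. We write $P_\omega$ for the quenched law and $P=\mathbb P\otimes P_\omega$ for the annealed law.

### Previous results

Zerner [Z, Theorems 1 and 2] proved that $h(X_n)\to\infty$ a.s. on $\mathbb Z^d$ if $\delta>0$, and on strips if $L\delta>1$. On strips with $L\delta\le1$ the walk is recurrent. See [KZ2] for a survey.

**On $\mathbb Z^d$.** For the original once-excited walk, positive speed is due to Benjamini and Wilson [BW] and Kozma [K], and the central limit theorem to Bérard and Ramírez [BR].

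Menshikov, Popov, Ramírez and Vachkovskaia [MPRV] proved positive speed and an annealed invariance principle when every first cookie has uniformly positive drift and *all later cookies have zero drift vector*. They indicate an extension to excitation at the $k$-th visit. They also note that Zerner's result leaves zero speed possible. Alves, Iacobelli and Valle [AIV] allow the excitation to be present only with probability $p>0$.

These proofs show that the walk visits at least $n^{1/2+\alpha}$ sites in $n$ steps. Menshikov and Popov [MP] extended that estimate to submartingales under an additional restriction on the direction of the drift. In Zerner's model the transverse drifts are arbitrary and can confine the walk to a thin tube.

A recent preprint [O] asserts that directional transience implies ballisticity for ordinary random walks in i.i.d. uniformly elliptic environments. That is the Markovian case, in which all cookies in a stack are equal.

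**On $\mathbb Z$.** For boundedly many cookies per site, the thresholds $2$ and $4$ and finer limit laws are due to Basdevant and Singh [BS], Kosygina and Zerner [KZ1], and Kosygina and Mountford [KM]. Kosygina and Peterson [KP] treat stacks generated by finite Markov chains. These works use a branching process representation specific to $L=1$.

### New results

Extend $X$ to real times by linear interpolation. Given the velocity $v$, put
$$B^n(t)=(X_{nt}-ntv)/\sqrt n.$$
On strips, use $h(X)$ in place of $X$.

**Theorem 1.** *Let $d\ge2$ and $\delta>0$. There are a deterministic $v$ with $v\cdot\ell>0$ and a deterministic positive definite matrix $\Sigma$ such that, for $\mathbb P$-almost every $\omega$:*

1. *$X_n/n\to v$, $P_\omega$-almost surely;*
2. *under $P_\omega$, $B^n$ converges in law to Brownian motion with covariance $\Sigma$.*

**Theorem 2.** *On the strip of width $L\ge1$, let $\theta=L\delta\in(1,\infty]$.*

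1. *$h(X_n)/n$ converges a.s. to a constant $v$, and $v>0$ if and only if $\theta>2$.*
2. *If $\theta\le2$, then $\log h(X_n)/\log n\to\theta/2$ a.s.*
3. *Under $P$, $B^n$ converges in law to a nondegenerate Brownian motion if and only if $\theta>4$.*
4. *The regeneration times of Section 4 satisfy $P(\tau_2-\tau_1>t)\le C_\gamma t^{-\gamma/2}$ for every $\gamma<\theta$ and $t\ge1$. If $\theta<\infty$, then also $P(\tau_2-\tau_1>t)\ge ct^{-\theta/2}$.*

To my knowledge, positive speed in the generality of Theorem 1 is new, and the quenched invariance principle is new even for the random environments of [MPRV]. Theorem 2 is new for $L\ge2$, and for general infinite stacks when $L=1$.

Positive speed on $\mathbb Z^d$ comes from a statement that needs no independence. Let $X$ be a nearest-neighbour process with $X_0=0$, adapted to a filtration $(\mathcal F_s)$, and put
$$a_s=E[h(X_{s+1})-h(X_s)\mid\mathcal F_s].$$
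Consider the following conditions.

- **(E)** Given $\mathcal F_s$, each step has probability at least $\kappa$.
- **(S)** $a_s\ge0$.
- **(X)** For some fixed $I\ge1$ and $\lambda>0$, $a_s\ge\lambda$ whenever $s$ is the time of the $I$-th visit to a site.

Let $T_k=\inf\{s:h(X_s)\ge k\}$ and $G_k=T_{k+1}-T_k$.

**Theorem 3.** *On $\mathbb Z^d$, $d\ge2$, conditions (E), (S) and (X) imply*
$$\liminf_{n\to\infty}\frac{h(X_n)}n\ge c\quad\text{a.s.},\qquad \sup_{k\ge0}P(G_k>t)\le Ce^{-c(\log t)^d}\quad(t\ge1),$$
*where $c,C>0$ depend only on $d,\kappa,\lambda,I$. The power $d$ of the logarithm is optimal.*

For nearest-neighbour processes satisfying (E), this removes the zero-drift hypothesis from [MPRV, Theorem 1.1]. That theorem also allows bounded jumps and a weaker ellipticity condition, which we do not consider.

**Method.** As in [Z], we keep track of the drift consumed by the walk, but we weight it by the inverse distance to the next record height. A supermartingale shows that a long backtrack with weighted drift at least $z$ has probability at most $e^{-z}$. On the other hand, a submartingale that backtracks a distance $n$ revisits most heights many times. This forces weighted drift about $\theta\log n$ on a strip, and at least $c(\log n)^d$ on $\mathbb Z^d$.

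Throughout, $c$ and $C$ are positive constants that may change from line to line.

## 2. The cost of backtracking

In this section $X$ satisfies (E) and (S), on either state space. *Level $j$* is the set $\{j\le h<j+1\}$, for $j\in\mathbb Z$. A step changes the level by at most one.

Each $T_k$ is finite a.s. Indeed, $h(X_{s\wedge T_k})$ is a submartingale bounded above, so it converges, while (E) prevents $h(X_s)$ from converging.

We also have, from any stopping time, conditionally on the past, and for $m\ge1$,
$$P\big(h(X)\text{ stays in }[y,y+m]\text{ for the next }t\text{ steps}\big)\le Ce^{-ct/m^2}.\tag{1}$$
To see this, note that until the exit, $(h(X_s)-y)^2$ has conditional mean increment at least $2\kappa$ and is bounded by $(m+1)^2$. The mean exit time is therefore at most $(m+1)^2/(2\kappa)$. Markov's inequality and iteration give (1).

Fix integers $k\ge0$ and $n\ge1$. For $j\le k$, let $U_j$ be the first visit to level $j$ at or after $T_k$. Define
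$$\nu=T_{(k-n)^+},\qquad \sigma=T_{k+1}\wedge U_{k-n-1},\qquad \mathcal E_{k,n}=\{\sigma<T_{k+1}\}.$$
Thus $\mathcal E_{k,n}$ is the event that the height drops below $k-n$ between $T_k$ and $T_{k+1}$. The weighted drift is
$$Z=\sum_{\nu\le s<\sigma}\frac{a_s}{k+2-h(X_s)}.$$

**Lemma 4.** $E[e^Z;\mathcal E_{k,n}\mid\mathcal F_\nu]\le1$.

*Proof.* Put $Y_s=k+2-h(X_s)$, which is positive for $s\le\sigma$. For $s<\sigma$,
$$E[Y_{s+1}\mid\mathcal F_s]=Y_s-a_s\le Y_se^{-a_s/Y_s}.$$
Hence $Y_t\exp(\sum_{\nu\le s<t}a_s/Y_s)$, started at $\nu$ and stopped at $\sigma$, is a nonnegative supermartingale. We have $Y_\nu\le n+2$, while $Y_\sigma>n+2$ on $\mathcal E_{k,n}$. Optional stopping proves the claim. ∎

Let $I,N,u$ be positive integers. Call a site *used* once it has been visited $I$ times. Call a level *full* once it contains $N$ used sites. We need the following geometric condition.

**(★)** For every $x$ there are $N$ distinct sites in the level of $x$, each of which is visited at least $I$ times by some $u$-step path from $x$.

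Fix $\varepsilon\in(0,1)$ and set
$$b=\lfloor n^{\varepsilon/4}\rfloor,\qquad J=\{j\in\mathbb Z:k-n+b\le j\le k-n^\varepsilon\},\qquad w_j=\frac1{k+2-j}.$$
Then
$$\sum_{j\in J}w_j=(1-\varepsilon)\log n+O(1),\qquad \sum_{j\in J}w_j^2\le n^{-\varepsilon}.\tag{2}$$
No level $j\in J$ is visited before $\nu$. A visit to such a level at a time $s<\sigma$ therefore contributes at least $w_ja_s$ to $Z$.

**Lemma 5.** *Assume (★), $N\kappa^{-u}(u+1)\le n^{\varepsilon/8}$ and $n\ge n_0(\varepsilon)$. Outside an event of probability at most $b\exp(-n^{\varepsilon/2}/2)$ given $\mathcal F_\nu$, on $\mathcal E_{k,n}$ we have*
$$\sum_{j\in J}w_j\,\mathbf 1\{\text{level $j$ is not full at time }\sigma-1\}\le2.$$

*Proof.* For $j\in J$, let $V_j$ be the event that $U_{j-b}<\infty$ and level $j$ is not full at time $U_{j-b}$. We first show that
$$P(V_j\mid\mathcal F_{U_j})\le\eta:=N\kappa^{-u}(u+1)/b.\tag{3}$$
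We may assume $U_j<\infty$. Let $s_1=U_j$, and let $s_{i+1}$ be the first visit to level $j$ at or after $s_i+u$. Call $s_i$ a *trial* if it is finite and level $j$ is not full at that time.

At a trial, (★) and (E) give conditional probability at least $\kappa^u$ that a further site of level $j$ becomes used within $u$ steps. At most $N$ trials can succeed in this way. The expected number of trials is thus at most $N\kappa^{-u}$.

On $V_j$, the last $s_i$ before $U_{j-b}$ is a trial. Since $b>u$, at time $s_i+u$ the walk is in one of the levels $j-u,\dots,j-1$, and it then reaches level $j-b$ before level $j$. Stopped on reaching either of these two levels, $j+1-h(X)$ is a nonnegative supermartingale. It starts at a value at most $u+1$ and exceeds $b$ on level $j-b$. So each trial is followed by this behaviour with conditional probability at most $(u+1)/b$. Summing over trials gives (3).

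Now split $J$ into residue classes modulo $b$, each listed in decreasing order. Since $V_j\in\mathcal F_{U_{j-b}}$, the variables
$$w_j\big(\mathbf 1_{V_j}-P(V_j\mid\mathcal F_{U_j})\big)$$
are martingale differences within each class. By Azuma's inequality and (2), their sum over a class exceeds $1/b$ with conditional probability at most $\exp(-n^\varepsilon/(2b^2))$. Outside these $b$ events, and for large $n$,
$$\sum_{j\in J} w_j\mathbf 1_{V_j}\le1+\eta\sum_{j\in J}w_j\le2.$$
Finally, on $\mathcal E_{k,n}$ we have $U_{j-b}<\sigma$ for every $j\in J$. ∎

**Proposition 6.**

*(a) Under the hypotheses of Theorem 3, $P(\mathcal E_{k,n}\mid\mathcal F_\nu)\le Ce^{-c(\log n)^d}$.*

*(b) For the ERW on a strip, $P(\mathcal E_{k,n})\le C_\gamma n^{-\gamma}$ for every $\gamma<L\delta$.*

*Proof.* (a) Every lattice line parallel to $e_1$ meets each level exactly once. From $x$, move by a vector in $\{0\}\times\{0,\dots,r-1\}^{d-1}$, return to the level of $x$ by steps $\pm e_1$, and then step back and forth. This proves (★) with $N=r^{d-1}$ and $u=2dr+2I$.

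Take $\varepsilon=1/2$ and $r=\lfloor c_1\log n\rfloor$, with $c_1$ so small that $\kappa^{-2dr}\le n^{1/32}$. Then Lemma 5 applies for large $n$. By (X), each site of level $j\in J$ used before $\sigma$ contributes at least $\lambda w_j$ to $Z$. So on $\mathcal E_{k,n}$, outside the exceptional event,
$$Z\ge\lambda r^{d-1}\big(\tfrac12\log n-C\big)\ge c(\log n)^d.$$
Lemma 4 gives (a).

(b) Let $\Delta_j$ be the sum of $a(x,i)$ over $x$ in level $j$ and $i\le I$. These variables are i.i.d. with values in $[0,LI]$. Their mean $\theta_I$ increases to $L\delta$ as $I\to\infty$. Choose $I$ and $\varepsilon$ with $(1-\varepsilon)\theta_I\ge\gamma$.

Condition (★) holds with $N=L$ and $u=L+2I$. Apply Lemma 5 under $P_\omega$. On $\mathcal E_{k,n}$, outside the exceptional event,
$$Z\ge\sum_{j\in J}w_j\Delta_j-2LI.$$
By Hoeffding's inequality and (2), the right side is at least $\gamma\log n-C$, except with $\mathbb P$-probability at most $e^{-cn^\varepsilon}$. Lemma 4 gives (b). ∎

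## 3. Proof of Theorem 3

**Upper bound and speed.** Apply Proposition 6(a) with $n=\lceil t^{1/3}\rceil$, together with (1) for the interval $[k-n,k+1]$. For integers $t\ge1$ this gives
$$P(G_k\ge t\mid\mathcal F_{T_{(k-t)^+}})\le\pi(t):=Ce^{-c(\log t)^d}.\tag{4}$$
Since $d\ge2$, $\pi$ decays faster than any power. By Borel–Cantelli, a.s. $\max_{k<K}G_k\le K^{1/10}$ for all large $K$.

The variable $G_k$ is $\mathcal F_{T_{k+1}}$-measurable. Split the indices $k<K$ into residue classes modulo $t+1$, and use (4) and Azuma's inequality in each class. Outside an event of probability at most $(t+1)e^{-K^{1/3}/2}$,
$$\#\{k<K:G_k\ge t\}\le K\pi(t)+(t+1)K^{2/3}.$$
Summing over $t\le K^{1/10}$ and using Borel–Cantelli again, we get
$$\limsup_K T_K/K\le\sum_t\pi(t)<\infty\quad\text{a.s.}$$
For $T_k\le s<T_{k+1}$ we have $h(X_s)\ge k-G_k=k-o(k)$. The speed bound follows.

The next lemma is used for optimality, and again on strips.

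**Lemma 7.** *Consider an ERW with $\ell=e_1$ in a fixed environment, and condition on its path up to $T_k$. Let $t\ge1$ be an integer, $n=\lceil3\sqrt t\,\rceil$, and $Y_s=k+1-h(X_{T_k+s})$. Define a law $Q$ for the next $t$ steps by multiplying the conditional probability of the step $e$ at time $T_k+s$ by*
$$\frac{Y_s-h(e)}{Y_s-a_{T_k+s}}.$$
*Then the event $A=\{\max_{s\le t}Y_s<n\}$ satisfies $Q(A)\ge5/9$, and*
$$P_\omega(G_k>t\mid\mathcal F_{T_k})\ge\frac1n\,E_Q\Big[\exp\Big(-\sum_{s<t}\frac{a_{T_k+s}}{Y_s-1+2\kappa}\Big);A\Big].$$

*Proof.* The new transition probabilities sum to one. Under $Q$ we have $Y_s\ge1$ for all $s\le t$, and hence $G_k>t$. Every cookie has drift at most $1-2\kappa$, and $Y_0=1$. On paths charged by $Q$ it follows that
$$\frac{dQ}{dP_\omega}=Y_t\prod_{s<t}\frac{Y_s}{Y_s-a_{T_k+s}}\le Y_t\exp\Big(\sum_{s<t}\frac{a_{T_k+s}}{Y_s-1+2\kappa}\Big).$$
This proves the second assertion.

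If $Y_s=y$ and the current cookie has drift $a$, the $Q$-mean of $Y_{s+1}-Y_s$ is at most $(1-ay)/(y-a)\le1/y$. So $Y_s^2-3s$ is a $Q$-supermartingale. Optional stopping gives $Q(A^c)\le(1+3t)/n^2\le4/9$. ∎

**Optimality.** Take $\ell=e_1$ and the following deterministic environment.

- The steps $e_1,-e_1$ have probabilities $\frac3{4d},\frac1{4d}$ on a first visit, and $\frac1{2d}$ each on later visits.
- In each other coordinate, the step towards $0$ has probability $\frac3{4d}$ and the opposite step has probability $\frac1{4d}$. Both have probability $\frac1{2d}$ if that coordinate is $0$.

Conditions (E), (S) and (X) hold. Apply Lemma 7 with $k=0$.

The change of measure multiplies all transverse probabilities by the same factor. By gambler's ruin, an excursion of a transverse coordinate from $0$ therefore reaches distance $m$ with $Q$-probability at most $3^{1-m}$. Take $m=\lceil2\log t\rceil$. For large $t$, with $Q$-probability at least $1/2$, the event $A$ occurs and all transverse coordinates stay in $[-m,m]$ up to time $t$.

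Only first visits have $a_s\ne0$. On this event the sum in Lemma 7 is thus at most $Cm^{d-1}\log n$. Hence $P(G_0>t)\ge e^{-C(\log t)^d}$ for large $t$. ∎

## 4. Regeneration and annealed limit theorems

We return to the ERW in an i.i.d. environment. On strips assume $\theta=L\delta>1$. On $\mathbb Z^d$ assume $\delta>0$ and put $\theta=\infty$.

**Theorem 3 applies to the annealed walk on $\mathbb Z^d$.** Use the filtration generated by the path. Conditions (E) and (S) follow by averaging. Choose $I$ with $\mathbb E\,a(0,I)>0$. Suppose the walk is making its $I$-th visit to $x$, having previously left $x$ by the steps $f_1,\dots,f_{I-1}$. Given the path, the law of the stack at $x$ has density
$$\frac{\prod_{i<I}\omega(x,f_i,i)}{\mathbb E\prod_{i<I}\omega(x,f_i,i)}\ge\kappa^{I-1}$$
with respect to its original law. So (X) holds with $\lambda=\kappa^{I-1}\mathbb E\,a(0,I)$.

### Regeneration times

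We use the construction of Sznitman and Zerner [SZ]. Let $R=\inf\{s:h(X_s)<0\}$. By [Z, Theorems 1 and 2, Lemma 9],
$$\beta:=P(R=\infty)>0.$$
Put $\hat P=P(\,\cdot\mid R=\infty)$.

A time $s$ is a *record time* if $h(X_r)<h(X_s)$ for all $r<s$. It is a *regeneration time* if in addition $h(X_t)\ge h(X_s)$ for all $t\ge s$. Let $\tau_0=0$, and let $\tau_1<\tau_2<\cdots$ be the positive regeneration times. The $m$-th *block* is the piece of path between $\tau_{m-1}$ and $\tau_m$, together with the cookies it uses. Write $\tau=\tau_1$ and $H=h(X_\tau)$.

**(R)** Let $\rho$ be either $\tau_m$, $m\ge1$, or the first regeneration time after a stopping time of the path. On $\{\rho<\infty\}$, condition on the path up to $\rho$ and on the stacks in $\{h<h(X_\rho)\}$. Then the future path and the remaining stacks, seen from $X_\rho$, have the law of the path and the stacks in $\{h\ge0\}$ under $\hat P$.

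Indeed, fix a possible path up to $\rho$, with endpoint $y$. The event that it is the path up to $\rho$ is the event that the walk follows it and afterwards stays in $\{h\ge h(y)\}$. These two requirements involve the stacks in two disjoint half-spaces, which are independent.

We next show that
$$P(H>n)\le C_\gamma n^{1-\gamma}\qquad(1<\gamma<\theta).\tag{5}$$
Start an attempt at the first positive record time. The attempt fails if the walk ever drops below its starting height. In that case, start a new attempt at the first record time after the failure. The first successful attempt starts at $\tau$.

Each attempt uses only a previously unvisited half-space. Given the past, it succeeds with probability $\beta$. By Proposition 6, the probability that it gains height at least $n$ and then fails is at most
$$\sum_{k\ge n}P(\mathcal E_{k,k})\le Cn^{1-\gamma}.$$
Therefore $\tau<\infty$ a.s., and
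$$P\big(H>1+g(n+1)\big)\le(1-\beta)^g+Cg\,n^{1-\gamma}.$$
Take $g=\lceil\log^2n\rceil$. Since $\gamma<\theta$ is arbitrary, (5) follows.

By (R), all $\tau_m$ are finite and the blocks are i.i.d. under $\hat P$. Under $P$, the blocks after the first are i.i.d. with that same law.

### Upper tails

On $\mathbb Z^d$, take $n=\lfloor\sqrt t\rfloor$. By (4),
$$P(\tau>t)\le P(H\ge n)+P(T_n>t)\le P(H\ge n)+n\pi(n).$$
Together with (5), this shows that
$$\text{on }\mathbb Z^d,\ \tau\text{ has all moments under }P\text{ and }\hat P.\tag{6}$$

On a strip we can gain one power in (5). Each $T_k$ is a regeneration time with probability $\beta$. Decomposing according to the previous positive regeneration time, if there is one, gives
$$\beta=P(H=k)+\sum_{j=1}^{k-1}\beta\,\hat P(H=k-j),\qquad k\ge1.$$
That is, $P(H=k)=\beta\hat P(H\ge k)$. Hence $\hat EH=1/\beta$ and $P(H>n)\ge\beta n\hat P(H\ge2n)$. So (5) yields the first of the following bounds:
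$$\hat P(H>n)\le C_\gamma n^{-\gamma},\qquad \hat P(\tau>t)\le C_\gamma t^{-\gamma/2}\qquad(\gamma<\theta).\tag{7}$$
For the second, (1) gives $\hat P(\tau>t)\le\hat P(H>n)+Ce^{-ct/n^2}$. Take $n=\lceil t^{1/2-\varepsilon}\rceil$ with $\varepsilon$ small.

### Limit theorems

On strips, read $h(X)$ for $X$ in this subsection. If $\hat E\tau<\infty$, the strong law for the blocks gives
$$X_n/n\to v=\hat EX_\tau/\hat E\tau\quad\text{a.s.},$$
and the speed in direction $\ell$ is $\hat EH/\hat E\tau>0$. By (6), this proves Theorem 1(1).

Suppose $\hat E\tau^2<\infty$. We follow the standard argument of [S, Theorem 4.1]. Donsker's theorem applies to $X_{\tau_m}-\tau_mv$. Also $\tau_m/m\to\hat E\tau$, and the longest of the first $n$ blocks has duration $o(\sqrt n)$ a.s. A time change shows that, under $P$, $B^n$ converges to Brownian motion with covariance
$$\Sigma=\hat E\big[(X_\tau-\tau v)(X_\tau-\tau v)^{\mathsf T}\big]/\hat E\tau.$$

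This matrix is positive definite. If $w^{\mathsf T}\Sigma w=0$, then $\hat P$-a.s. $w\cdot(X_s-sv)=0$ at every regeneration time $s$. Each of the step sequences
$$(e_1),\qquad(e_1,-e_1,e_1,e_1),\qquad(e_1,e_i,e_1,e_1)$$
stays in $\{h\ge0\}$ and ends at a record time. So, with positive $\hat P$-probability, it is an initial segment ending at a regeneration time. The first two sequences give $w\cdot v=w\cdot e_1=0$. The third, needed only on $\mathbb Z^d$, gives $w\cdot e_i=0$. Hence $w=0$.

## 5. Proof of Theorem 2

The upper bound in part 4 is (7). For the lower bound, let $1<\theta<\infty$. We show that the walk leaves behind a mean drift $\theta-1$ per level, and then apply Lemma 7. The idea of using leftover cookies to prove zero speed appears, for $\mathbb Z$, in Mountford, Pimentel and Valle [MPV].

**The drift consumed in a block.** In this section $a_s$ is the drift of the cookie used at time $s$. As in [Z], let
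$$M_t=h(X_t)-\sum_{s<t}a_s.$$
This is a $P_\omega$-martingale with increments bounded by $2$. Put $D=\sum_{s<\tau}a_s=H-M_\tau$. The maximal form of Azuma's inequality gives
$$\hat P(|M_\tau|>x)\le\hat P(\tau>x^{2-\varepsilon})+2\beta^{-1}e^{-x^\varepsilon/8}.$$
By (7), $M_\tau$ and $D$ therefore lie in $L^p(\hat P)$ for some $p>1$.

Fix $1<\gamma<\min(\theta,2)$. By (7) and the Marcinkiewicz–Zygmund strong law,
$$\tau_m=o(m^{2/\gamma})\quad\text{a.s.}\tag{8}$$
Azuma's inequality also gives $M_t=O(\sqrt{t\log t})$ a.s. Hence $M_{\tau_m}/m\to0$, which forces $\hat EM_\tau=0$. So $\hat ED=\hat EH=1/\beta$. By Hölder's inequality and (7),
$$\varepsilon_j:=\beta\hat E[D;H>j]\le C(j+1)^{-c}.\tag{9}$$

**The leftover drift.** For $j\ge0$, let $\rho_{k,j}$ be the total drift of the cookies in level $k-j$ that are not used before $T_k$.

If level $i$ belongs to a block of height at most $j$, other than the first block, then all visits to level $i$ occur before $T_{i+j}$. Consequently
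$$\sum_{k<K}\big(\text{drift consumed in level }k-j\text{ before }T_k\big)$$
is at least the total drift consumed by those blocks of this kind that end at height at most $K-j$. By the strong law, the latter quantity divided by $K$ tends to $\beta\hat E[D;H\le j]=1-\varepsilon_j$.

Each level initially holds mean drift $\theta$. Fatou's lemma now gives
$$\limsup_{K\to\infty}\frac1K\sum_{k<K}E\rho_{k,j}\le\theta-1+\varepsilon_j.\tag{10}$$

**The lower tail.** With $n=\lceil3\sqrt t\,\rceil$, Lemma 7 implies
$$P(G_k>t)\ge\frac1{2n}\,E\exp\Big(-\sum_{j=0}^n\frac{\rho_{k,j}}{j+2\kappa}\Big).$$
Average over $k<K$ and use Jensen's inequality, (10) and (9):
$$\liminf_{K\to\infty}\frac1K\sum_{k<K}P(G_k>t)\ge\frac1{2n}\exp\Big(-\sum_{j=0}^n\frac{\theta-1+\varepsilon_j}{j+2\kappa}\Big)\ge cn^{-\theta}.$$

Given the path up to $T_{k+1}$, that time is a regeneration time with probability $\beta$. If it is, and $G_k>t$, then it ends a block of duration greater than $t$. For different $k<K$ these are different blocks among the first $K$. Hence
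$$\beta\sum_{k<K}P(G_k>t)\le1+K\hat P(\tau>t).$$
So $\hat P(\tau>t)\ge ct^{-\theta/2}$, which completes part 4.

**Part 1.** By part 4, $\hat E\tau<\infty$ exactly when $\theta>2$. Since $\hat EH<\infty$, the strong law gives $h(X_n)/n\to\hat EH/\hat E\tau$. This limit is $0$ exactly when $\hat E\tau=\infty$.

**Part 2.** By the lower tail bound,
$$P(\tau_m\le m^{2/\theta-\varepsilon})\le C\exp(-cm^{\varepsilon\theta/2})$$
for small $\varepsilon>0$. With Borel–Cantelli and (8), this gives $\log\tau_m/\log m\to2/\theta$. Moreover $h(X_{\tau_m})\sim m/\beta$, and $h(X_{\tau_m})\le h(X_n)\le h(X_{\tau_{m+1}})$ for $\tau_m\le n\le\tau_{m+1}$. Part 2 follows.

**Part 3.** If $\theta>4$, then $\hat E\tau^2<\infty$ and Section 4 applies. If $\theta\le2$, then $B^n(1)\to\infty$ by part 2.

Let $2<\theta\le4$, and consider the first $\lfloor n/(2\hat E\tau)\rfloor$ blocks. With probability tending to one they end before time $n$. Their heights are uniformly $o(\sqrt n)$, because $\hat EH^2<\infty$. Since $\hat P(\tau>\sqrt n)\ge c/n$, with probability bounded away from zero one of them, other than the first, lasts longer than $\sqrt n$.

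During the first $\lfloor\sqrt n\rfloor$ steps of that block, $B^n$ changes by at least $v-o(1)$, over a time interval of length at most $n^{-1/2}$. As $v>0$, the sequence $(B^n)$ is not tight in $C[0,1]$. ∎

## 6. The quenched invariance principle

It remains to prove Theorem 1(2). We use the variance method of Bolthausen and Sznitman [BoS]. Its reduction to counting intersections follows Berger and Zeitouni [BZ] and Rassoul-Agha and Seppäläinen [RS]. Those papers concern Markovian walks, so we give the full argument.

Fix a nonzero linear functional $\varphi$ on $\mathbb R^d$ with $\varphi(v)=0$.

**Lemma 8.** *There are $D_0,c>0$ with the following property. Suppose $z,z'$ lie in the same level $k$ and $\varphi(z-z')\ge D_0$. Take two independent paths with law $\hat P$, translated to start at $z$ and $z'$. For every $n\ge1$, with probability at least $cn^{-2/3}$, they are disjoint up to their respective hitting times of level $k+n$.*

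*Proof.* Let $\xi_j,\xi'_j$ be the positions after $j$ blocks, and let $\mu=\hat EX_\tau$. Then $\varphi(\mu)=0$ and $h(\mu)>0$. The sequence $S_j=\varphi(\xi_j-\xi'_j)$ is a centred random walk. Its variance is finite, and it is positive because $\Sigma$ is positive definite. No constant below depends on $D_0$.

For an integer $K\ge2$ and $m=K^i$, let $A_i$ be the event that both of the following hold.

- (a) $S_j-S_m\ge-\sqrt m/2$ for $m\le j\le Km$, and $S_{Km}-S_m\ge\sqrt{Km}$.
- (b) For both paths, the blocks with indices in $(m,Km]$ last at most $m^{0.01}$, and
$$|\xi_{j'}-\xi_j-(j'-j)\mu|\le m^{0.01}\sqrt{j'-j}\qquad(m\le j\le j'\le Km),$$
with the same bound for $\xi'$.

The events $A_i$ depend on disjoint sets of blocks, so they are independent. By (6), the Marcinkiewicz–Zygmund moment inequality and a union bound, the probability of (b) tends to one as $i\to\infty$.

By Donsker's theorem and the reflection principle, the probability of (a) tends to
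$$P\big(\sqrt K\le W_{K-1}\le\sqrt K+1\big)\ge c_0K^{-1/2}.$$
Here $W$ is a Brownian motion with the variance of $S$, and $c_0$ does not depend on $K$. We can therefore fix $K$, and then $i_0$, so that $A_i$ has probability at least $K^{-2/3}$ for all $i\ge i_0$.

Let $N\ge1$. Require the first $K^{i_0}$ blocks of both paths to be single steps $e_1$, which has positive probability. Require also $A_i$ for all $i\ge i_0$ with $K^i<N$. The resulting event has probability at least $cN^{-2/3}$.

On this event, splitting index intervals at the powers of $K$ gives, for $0\le j<j'\le N$,
$$S_{j'}\ge D_0+c\sqrt{j'}-C,\qquad|\xi_{j'}-\xi_j-(j'-j)\mu|\le C(j')^{0.01}\sqrt{j'-j}.\tag{11}$$
The second bound also holds for $\xi'$, and block $j'$ of either path lasts at most $C(j')^{0.01}$.

Suppose block $j$ of the first path meets block $j'$ of the second, with $j\le j'\le N$. The opposite order is symmetric. Then $|\xi_j-\xi'_{j'}|\le C(j')^{0.01}$. Comparing heights, using (11) and $|h(z-z')|\le1$, gives $j'-j\le C(j')^{0.51}$. A second use of (11), with $\varphi(\mu)=0$, gives
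$$|S_{j'}|\le|\varphi(\xi_{j'}-\xi_j)|+|\varphi(\xi_j-\xi'_{j'})|\le C(j')^{0.3}.$$
For $D_0$ large enough, this contradicts the first bound in (11) for every $j'$.

Finally, by (11), both paths reach level $k+n$ within $N=\lceil C'n\rceil$ blocks if $C'$ is large. ∎

Now let $X,X'$ start at $0$ and be independent given the *same* environment. We again write $P$ for their annealed law, and use primes for quantities defined from $X'$. Let $\mathcal I_n$ be the number of sites visited by both walks before time $n$, and put
$$\Gamma=\max\Big\{\max_{1\le m\le n}(\tau_m-\tau_{m-1}),\ \max_{0\le k<n}G_k\Big\}.$$

**Lemma 9.** $E[\Gamma\Gamma'\mathcal I_n]\le Cn^{13/15}$.

*Proof.* Let $\mathcal H_k$ be generated by $X$ up to $T_k$ and $X'$ up to $T'_k$. Write $X[s,t]$ for the set of sites visited during $[s,t]$. We claim that
$$P\big(X[T_{k+1},T_{k+1+n}]\cap X'[T'_{k+1},T'_{k+1+n}]=\emptyset\mid\mathcal H_k\big)\ge cn^{-2/3}.\tag{12}$$

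The functional $\psi=\varphi-\varphi(e_1)h$ vanishes at $e_1$. It is nonzero, because $\varphi\ne0$ and $\varphi(v)=0<h(v)$. Choose a unit step $e$ with $\psi(e)>0$.

From level $k$, take $r$ steps $-e_1$, then $r$ steps $e$, then steps $e_1$ until level $k+1$ is reached. This path has at most $4r+1$ steps, first meets level $k+1$ at its end, and changes $\varphi$ by $r\psi(e)+O(1)$. Let the walk with the larger value of $\varphi$ follow this path, and let the other follow the analogous path with $-e$. For a large fixed $r$, ellipticity shows that
$$|\varphi(X_{T_{k+1}}-X'_{T'_{k+1}})|\ge D_0$$
with probability at least $c$ given $\mathcal H_k$.

Given $\mathcal H_{k+1}$, the stacks in $\{h\ge k+1\}$ still have their original law. The probability of following two disjoint finite paths in this half-space is therefore the product of their annealed probabilities. Lemma 8 now gives (12), at the cost of a factor $\beta^2$ for removing the conditioning in $\hat P$.

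Define $(\mathcal H_k)$-stopping times by $k_0=0$ and
$$k_{i+1}=\inf\{k>k_i:X[T_{k_i+1},T_k]\cap X'[T'_{k_i+1},T'_k]\ne\emptyset\}.$$
By (12), the count $\mathcal N=\#\{i\ge0:k_i\le n\}$ is dominated by a geometric variable, and $E\mathcal N\le Cn^{2/3}$.

Put $m=\lceil n^{1/20}\rceil$ and suppose $\Gamma,\Gamma'\le m$. Let $X_s=X'_{s'}$ lie in level $j$, where $s,s'<n$. Choose $k,k'<n$ with $T_k\le s<T_{k+1}$ and $T'_{k'}\le s'<T'_{k'+1}$. Both $k$ and $k'$ lie in $[j,j+m]$.

If $j\le0$, then $k\le m$. If $j\ge1$, take the largest $i$ with $k_i<j$. The definition of $k_{i+1}$ gives
$$j\le k_{i+1}\le\max(k,k')+1\le\min(n,j+m+1).$$
In both cases $k$ is within $m+1$ of one of the stopping times counted by $\mathcal N$. Since $G_k\le m$, we obtain $\mathcal I_n\le m(2m+3)\mathcal N$.

The event $\{\Gamma,\Gamma'\le m\}$ thus contributes at most $Cm^4n^{2/3}\le Cn^{13/15}$ to the expectation. By (4) and (6), the probability of its complement decays faster than any power of $n$, while $E[(\Gamma\Gamma'\mathcal I_n)^2]$ grows at most polynomially. Cauchy–Schwarz finishes the proof. ∎

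**Proof of Theorem 1(2).** Let $F$ be bounded and $1$-Lipschitz on $C([0,1],\mathbb R^d)$. List the sites with $|x|_1<n$ as $x_1,x_2,\dots$ in order of nondecreasing height. Let $\mathcal G_i$ be generated by the stacks at $x_1,\dots,x_i$. Then
$$\operatorname{Var}_{\mathbb P}\big(E_\omega F(B^n)\big)=\sum_i\mathbb E\,\zeta_i^2,\qquad\zeta_i=E[F(B^n)\mid\mathcal G_i]-E[F(B^n)\mid\mathcal G_{i-1}].$$

Fix $i$. Let $\nu_i$ be the hitting time of $x_i$, and let $\rho$ be the first regeneration time after $\nu_i$. If $\nu_i<n$, obtain $\tilde X$ from $X$ by deleting the steps between $\nu_i$ and $\rho$. Otherwise let $\tilde X=X$. Define $\tilde B^n$ from $\tilde X$. Since $\rho-\nu_i\le\Gamma$ on $\{\nu_i<n\}$,
$$|F(B^n)-F(\tilde B^n)|\le2\Gamma n^{-1/2}\,\mathbf 1\{\nu_i<n\}.$$

On $\{\nu_i<n\}$, the sites $x_1,\dots,x_i$ all lie in $\{h<h(X_\rho)\}$. By (R), given $\mathcal G_i$, the first $n$ steps of $\tilde X$ are distributed as the walk run until $\nu_i\wedge n$ and then continued by an independent $\hat P$-path. This procedure does not use the stack at $x_i$. Hence $E[F(\tilde B^n)\mid\mathcal G_i]$ is $\mathcal G_{i-1}$-measurable.

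It follows that $\zeta_i=\chi_i-E[\chi_i\mid\mathcal G_{i-1}]$, where $\chi_i=E[F(B^n)-F(\tilde B^n)\mid\mathcal G_i]$. By Jensen's inequality,
$$\mathbb E\,\zeta_i^2\le\mathbb E\,\chi_i^2\le\frac4n\,\mathbb E\Big[\big(E_\omega[\Gamma;\nu_i<n]\big)^2\Big].$$
Summing over $i$ and using Lemma 9,
$$\operatorname{Var}_{\mathbb P}\big(E_\omega F(B^n)\big)\le\frac4nE[\Gamma\Gamma'\mathcal I_n]\le Cn^{-2/15}.$$

This bound is summable along $n=2^m$. Apply it to a countable convergence-determining family of such functions $F$, and use the annealed invariance principle of Section 4. For almost every $\omega$, the $P_\omega$-law of $B^{2^m}$ on $[0,1]$ then converges to that of Brownian motion with covariance $\Sigma$.

For general $n$ and a time horizon $T$, choose $m$ with $2^{m-1}<nT\le2^m$. For $t\le T$,
$$B^n(t)=(2^m/n)^{1/2}\,B^{2^m}(tn/2^m).$$
Every subsequence has a further subsequence along which $n/2^m$ converges to a positive limit. Along it, Brownian scaling identifies the limit of $B^n$ as Brownian motion with covariance $\Sigma$. So the whole sequence converges. ∎
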